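\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\map}{map}
\def\args{\,\cdot\,}

\title[A short construction of exotic semi-norms]
      {A short construction of\\ exotic finite functorial semi-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fauser and L\"oh proved that, in degree~$3$ and in all degrees
  above~$4$, a finite functorial semi-norm on singular homology can be
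  non-zero on a class whose $\ell^1$-semi-norm vanishes. We prove this
  by a short calculation with cochains, without Seifert volume and
  without realising homology classes by manifolds. The same calculation
  covers degree~$4$.
\end{abstract}

\maketitle

\section{Introduction}

A functorial semi-norm attaches a size to every singular homology class,
in such a way that continuous maps never increase sizes. If it is finite
and does not vanish on the fundamental class of a manifold, then it
bounds the degrees of maps into that manifold. The best known example is
Gromov's $\ell^1$-semi-norm (the definitions are collected in
Section~\ref{sec:fsn}).

Crowley and L\"oh asked whether this example is
maximal~\cite[Question~5.8]{crowleyloeh}. Fauser and
L\"oh~\cite{fauserloeh} gave a negative answer, comparing semi-norms
through the classes on which they vanish:

\begin{defi}[carriers {\cite[Definition~1.1]{fauserloeh}}]
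  A functorial semi-norm~$|\cdot|'$ on~$H_d(\args;\R)$ is \emph{carried}
  by a functorial semi-norm~$|\cdot|$ if $|\alpha|'=0$ for every
  class~$\alpha$, of any space, with~$|\alpha|=0$.
\end{defi}

We give a direct proof of their theorem, in the following form:

\begin{thm}\label{thm:exotic}
  For every~$d\geq 3$, some finite functorial semi-norm
  on~$H_d(\args;\R)$ is not carried by the $\ell^1$-semi-norm.
\end{thm}

The argument also proves the companion statement on mapping degrees:

\begin{thm}\label{thm:sinflex}
  In every dimension~$d\geq 3$ there is an oriented closed connected
  aspherical manifold that is strongly inflexible and has simplicial
  volume~$0$.
\end{thm}

For~$d\neq 4$, these are Theorems~1.2 and~1.3 of Fauser and L\"oh. Their
proof starts from the strong inflexibility of non-trivial circle bundles
over hyperbolic surfaces. This is imported from $3$-manifold
topology~\cite{dsw} and rests on the finiteness of the Seifert volume of
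Brooks and Goldman~\cite{brooksgoldman} (see also~\cite{dlsw}). Thom's
realisation of homology classes by manifolds then enters twice: in the
passage to products, and in the passage from manifolds to a semi-norm
on all spaces~\cite{crowleyloeh}. The case~$d=4$ was left open and is
recorded as open by L\"oh and Witzig~\cite{loehwitzig}; we know of no
earlier proof.

We keep the circle bundles and replace these steps by one observation.
The top cohomology of such a bundle is generated by a cocycle
\[ \theta\cup v-w,
   \qquad\text{with $\delta\theta$, $v$, $w$ bounded and $v$ a coboundary.}
\]
When this cocycle is evaluated on a cycle, the unbounded
$1$-cochain~$\theta$ matters only through~$\delta\theta$. On the finitely
many faces of a given cycle, linear algebra therefore allows us to
exchange~$\theta$ for a cochain of controlled size. This applies to
cycles in arbitrary spaces, and the shape of the cocycle survives
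products with bounded cocycles.

The ingredients have the following origins. The term~$\theta\cup v$ is
modelled on Whitehead's formula for the Hopf invariant~\cite{whitehead},
and estimating it by choosing a small primitive is an idea of
Gromov~\cite{dilatation}. In dimension~$3$, a related use of a
simplicial $2$-cochain in the study of
$\widetilde{\mathrm{SL}}_2(\R)$-representations occurs in work of
Reznikov~\cite{reznikov}. The existence of~$w$ is a special case of a
theorem of Bucher and Frigerio on cup products with volume
classes~\cite[Theorem~1]{bucherfrigerio}; for surfaces it goes back to
Morita and to Burger and Monod, as explained there. We write down~$w$
explicitly and check it by Stokes' theorem, so none of these results is
assumed.

\subsection*{Organisation of this article}

Section~\ref{sec:fsn} fixes the notation. In Section~\ref{sec:sinflex} we
prove the estimate, construct the cocycle, and obtain
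Theorem~\ref{thm:sinflex}. Theorem~\ref{thm:exotic} follows in
Section~\ref{sec:exotic}.

\section{Functorial semi-norms}\label{sec:fsn}

Unless indicated otherwise, (co)chains and (co)homology are singular and
have real coefficients, and all maps between spaces are continuous.

\subsection{Terminology}

\begin{defi}[finite functorial semi-norm]
  A \emph{finite functorial semi-norm} on~$H_d(\args;\R)$ is a family of
  semi-norms~$|\cdot|\colon H_d(X)\longrightarrow[0,\infty)$, one for each
  topological space~$X$, such that $|g_*\alpha|\leq|\alpha|$ for all
  maps~$g\colon X\longrightarrow X'$ and all~$\alpha\in H_d(X)$.
\end{defi}

\subsection{The $\ell^1$-semi-norm and simplicial volume}

For a chain~$c$, let $|c|_1$ be the sum of the absolute values of its
coefficients. The \emph{$\ell^1$-semi-norm}~$\|\alpha\|_1$ of a homology
class is the infimum of~$|c|_1$ over the cycles~$c$
representing~$\alpha$. For an oriented closed connected manifold~$M$,
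the number~$\|M\|:=\|[M]\|_1$ is its \emph{simplicial volume}. We use the
following classical fact.

\begin{thm}[Gromov~\cite{vbc}, Yano~\cite{yano}]\label{thm:circle}
  If an oriented closed connected smooth manifold~$M$ admits a
  non-trivial smooth $S^1$-action, then~$\|M\|=0$.
\end{thm}

Dually, a cochain~$\varphi$ is \emph{bounded} if
$\|\varphi\|_\infty:=\sup_\sigma|\varphi(\sigma)|$ is finite, where
$\sigma$ runs over the singular simplices. Pull-backs do not
increase~$\|\cdot\|_\infty$, and the Alexander--Whitney cup product
satisfies
$\|\varphi\cup\psi\|_\infty\leq\|\varphi\|_\infty\cdot\|\psi\|_\infty$.

\section{Strongly inflexible manifolds}\label{sec:sinflex}

We first isolate a type of cocycle that bounds mapping degrees, and then
find such cocycles on circle bundles.

\subsection{Terminology}

\begin{defi}[strong inflexibility~\cite{crowleyloeh}]
  An oriented closed connected $d$-manifold~$M$ is \emph{strongly
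  inflexible} if, for each oriented closed connected $d$-manifold~$N$,
  only finitely many integers occur as degrees of
  maps~$N\longrightarrow M$.
\end{defi}

\begin{defi}[Hopf type]
  Let $Y$ be a space and~$d\geq 3$. A cocycle~$\omega\in C^d(Y)$ is
  \emph{of Hopf type} if
  \[ \omega=\theta\cup v-w
     \qquad\text{with }\theta\in C^1(Y),\ v\in C^{d-1}(Y),\ w\in C^d(Y),
  \]
  where $\delta\theta$, $v$ and~$w$ are bounded and $v$ is the coboundary
  of some (possibly unbounded) cochain.
\end{defi}

\subsection{The basic estimate}

\begin{prop}[estimate for cocycles of Hopf type]\label{prop:estimate}
  Let $\omega\in C^d(Y)$ be a cocycle of Hopf type. Then, for every
  space~$X$ and every~$\alpha\in H_d(X)$,
  \[ \sup_{f\in\map(X,Y)}\bigl|\langle\omega,f_*\alpha\rangle\bigr|<\infty.
  \]
\end{prop}

\begin{proof}
  Write $\omega=\theta\cup v-w$ as in the definition, and fix a cycle~$c$
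  representing~$\alpha$. Let $K$ be the finite set consisting of the
  singular simplices of~$c$ and all their iterated faces, and let $K^j$
  be the space of real functions on the $j$-simplices in~$K$. The
  formulas for~$\delta$ and~$\cup$ make sense on~$K^*$ and commute with
  the restriction~$C^*(X)\longrightarrow K^*$.

  Choose a linear right inverse~$s$ of
  $\delta\colon K^1\longrightarrow\delta(K^1)$. As these spaces are
  finite-dimensional, $s$ has finite operator norm~$L$ with respect
  to~$\|\cdot\|_\infty$. This constant depends neither on~$Y$ nor on any
  map.

  Now let $f\in\map(X,Y)$, and let $\theta_f,v_f,w_f\in K^*$ be the
  restrictions of~$f^*\theta$, $f^*v$, $f^*w$. Put
  $\eta:=s(\delta\theta_f)$, so that
  $\|\eta\|_\infty\leq L\cdot\|\delta\theta\|_\infty$. Since
  $\theta_f-\eta$ is a cocycle and $v_f$ is a coboundary,
  $(\theta_f-\eta)\cup v_f$ is a coboundary in~$K^*$, and so it vanishes
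  on the cycle~$c$. Hence
  \[ \bigl|\langle\omega,f_*\alpha\rangle\bigr|
     =\bigl|\langle\eta\cup v_f-w_f,\,c\rangle\bigr|
     \leq\bigl(L\cdot\|\delta\theta\|_\infty\cdot\|v\|_\infty
               +\|w\|_\infty\bigr)\cdot|c|_1,
  \]
  and the right-hand side is independent of~$f$.
\end{proof}

\begin{cor}\label{cor:degree}
  An oriented closed connected $d$-manifold~$M$ that admits a
  cocycle~$\omega\in C^d(M)$ of Hopf type with
  $\langle\omega,[M]\rangle\neq0$ is strongly inflexible.
\end{cor}

\begin{proof}
  Apply Proposition~\ref{prop:estimate} to~$\alpha=[N]$ and use
  $\langle\omega,f_*[N]\rangle=\deg f\cdot\langle\omega,[M]\rangle$.
\end{proof}

\subsection{Circle bundles over hyperbolic manifolds}

In this section, $B=\Gamma\backslash\Hyp^n$ is an oriented closed
connected hyperbolic manifold of dimension~$n\geq2$.

We recall the standard properties of straight
simplices~\cite[Section~6.1]{thurston}\cite[Chapter~8]{frigerio}. For
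$x_0,\dots,x_k\in\Hyp^n$, the straight simplex~$[x_0,\dots,x_k]$ is the
radial projection of the affine simplex with these vertices onto the
hyperboloid model. It is smooth, depends smoothly on the vertices, and is
compatible with faces and isometries. For~$k\geq2$, its $k$-dimensional
volume is at most a constant~$V_k$ that depends only on~$k$.

A $\Gamma$-invariant function on~$(\Hyp^n)^{k+1}$ gives a $k$-cochain
on~$B$, by evaluation on the vertices of a lift of each singular simplex.
This is compatible with~$\delta$ and~$\cup$. If $\xi$ is the lift of a
closed $k$-form on~$B$, then
$(x_0,\dots,x_k)\longmapsto\int_{[x_0,\dots,x_k]}\xi$ satisfies the cocycle
identity by Stokes' theorem. It represents the de~Rham class of the form,
because straightening is chain homotopic to the identity.

\begin{prop}[a bounded primitive; cf.~\cite{bucherfrigerio}]\label{prop:primitive}
  For every~$e\in H^2(B)$ there are bounded cocycles~$u\in C^2(B)$,
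  $v\in C^n(B)$ and a bounded cochain~$w\in C^{n+1}(B)$ with
  \[ [u]=e,\qquad\langle v,[B]\rangle\neq0,\qquad\delta w=u\cup v.
  \]
\end{prop}

\begin{proof}
  Let $\xi$ be the lift to~$\Hyp^n$ of a closed $2$-form
  representing~$e$, and let $\vol$ be the volume form of~$\Hyp^n$. Define
  $\Gamma$-invariant functions
  \begin{gather*}
    u(x_0,x_1,x_2):=\int_{[x_0,x_1,x_2]}\xi,
    \qquad
    v(x_0,\dots,x_n):=\int_{[x_0,\dots,x_n]}\vol,\\
    w(x_0,\dots,x_{n+1}):=\int_{[x_1,\dots,x_{n+1}]}u(\args,x_0,x_1)\,\vol.
  \end{gather*}
  Then $u$ and~$v$ are cocycles, $[u]=e$, and $\langle v,[B]\rangle$ is
  the volume of~$B$. The form~$\xi$ is bounded because $B$ is compact, so
  $u$ is bounded. Moreover, $\|v\|_\infty\leq V_n$ and
  $\|w\|_\infty\leq V_n\cdot\|u\|_\infty$.

  The smooth form~$u(\args,x_0,x_1)\,\vol$ has top degree and thus is
  closed. By Stokes' theorem on~$[x_1,\dots,x_{n+2}]$, the terms of
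  $\delta w(x_0,\dots,x_{n+2})$ that omit one of~$x_2,\dots,x_{n+2}$ add
  up to the integral of this form over~$[x_2,\dots,x_{n+2}]$. Including
  the terms that omit $x_0$ and~$x_1$, we obtain
  \begin{align*}
    &\delta w(x_0,\dots,x_{n+2})\\
    &\qquad=\int_{[x_2,\dots,x_{n+2}]}
       \bigl(u(\args,x_1,x_2)-u(\args,x_0,x_2)+u(\args,x_0,x_1)\bigr)\,\vol\\
    &\qquad=u(x_0,x_1,x_2)\cdot v(x_2,\dots,x_{n+2}),
  \end{align*}
  where the last step is the cocycle identity for~$u$.
\end{proof}

\begin{prop}[cocycles on circle bundles]\label{prop:bundle}
  Let $E\longrightarrow B$ be a smooth principal $S^1$-bundle whose real
  Euler class~$e\in H^2(B)$ is non-zero. Then $E$ admits a
  cocycle~$\omega\in C^{n+1}(E)$ of Hopf type with
  $\langle\omega,[E]\rangle\neq0$.
\end{prop}

\begin{proof}
  Let $D\longrightarrow B$ be the associated disc bundle, so that
  $\partial D=E$. Take $u$, $v$, $w$ from
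  Proposition~\ref{prop:primitive} and use the same letters for their
  pull-backs to~$D$ and~$E$. Let $\tau\in C^2(D)$ be a cocycle that
  vanishes on~$E$ and represents the Thom class in~$H^2(D,E)$. In~$H^2(D)$,
  both $\tau$ and~$u$ represent the pull-back of~$e$. Hence
  $u-\tau=\delta\theta$ for some~$\theta\in C^1(D)$, and
  $\omega:=\theta\cup v-w$ satisfies
  \[ \delta\omega=(u-\tau)\cup v-u\cup v=-\tau\cup v.
  \]
  Thus $\omega$ restricts to a cocycle on~$E$. By the Thom isomorphism,
  $[\tau\cup v]$ is a non-zero element of~$H^{n+2}(D,E)\cong\R$. As
  $[E]$ is the boundary of the fundamental class~$[D,E]$, we get
  \[ \langle\omega,[E]\rangle=-\bigl\langle\tau\cup v,[D,E]\bigr\rangle\neq0.
  \]

  On~$E$, the cochains~$\delta\theta=u$, $v$ and~$w$ are bounded. Finally,
  since~$e\neq0$, Poincar\'e duality on~$B$ provides
  an~$a\in H^{n-2}(B)$ with~$[v]=e\cup a$. The class~$e$ pulls back
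  to~$[\delta\theta]=0$ on~$E$, and so $v$ is a coboundary on~$E$.
  Therefore $\omega|_E$ is of Hopf type.
\end{proof}

\begin{rem}
  Fauser and L\"oh ask which circle bundles over~$B$ are strongly
  inflexible~\cite[Section~3.3]{fauserloeh}. For oriented bundles~$E$, the
  answer is: exactly those whose integral Euler class~$e_\Z$ has infinite
  order. Sufficiency follows from Proposition~\ref{prop:bundle} and
  Corollary~\ref{cor:degree}; the finiteness of the set of degrees was
  known for self-maps~\cite{neofytidis} and, more generally, for maps from
  other circle bundles~\cite{nstww}. Conversely, if $m\cdot e_\Z=0$
  with~$m\geq1$, then the quotient of~$E$ by the cyclic subgroup of~$S^1$
  of order~$m+1$ has Euler class~$(m+1)\cdot e_\Z=e_\Z$. So $E$ has a
  self-covering with $m+1$~sheets, which can be iterated.
\end{rem}

\subsection{Examples with vanishing simplicial volume}\label{subsec:examples}

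To reach all dimensions, it suffices to multiply by surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:sinflex}]
  Write $d=n+1+2k$ with $n\in\{2,3\}$ and~$k\geq0$. Let $\Sigma$ be an
  oriented closed connected hyperbolic surface. If~$n=2$, let
  $B:=\Sigma$. If~$n=3$, let $B$ be an oriented closed connected
  hyperbolic $3$-manifold with positive first Betti number; such manifolds
  exist~\cite{millson}. In both cases $H^2(B)\neq0$ by Poincar\'e duality.
  Every class in~$H^2(B;\Z)$ is the Euler class of a smooth principal
  $S^1$-bundle, so there is such a bundle~$E\longrightarrow B$ with
  non-zero real Euler class. We set
  \[ M:=E\times\Sigma^k.
  \]
  This is an oriented closed connected aspherical $d$-manifold with a free
  smooth $S^1$-action. By Theorem~\ref{thm:circle}, we have~$\|M\|=0$.

  Let $\omega=\theta\cup v-w$ be the cocycle on~$E$ from
  Proposition~\ref{prop:bundle}. Let $z\in C^{2k}(\Sigma^k)$ be the cross
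  product of $k$~copies of the bounded area cocycle of~$\Sigma$ from
  Proposition~\ref{prop:primitive} (with $z:=1$ if~$k=0$). Pulling all
  these cochains back to~$M$, we form the cocycle
  \[ \omega_M:=\omega\cup z=\theta\cup(v\cup z)-w\cup z.
  \]
  Because $z$ is a bounded cocycle, $v\cup z$ is a bounded coboundary and
  $w\cup z$ is bounded. Hence $\omega_M$ is of Hopf type, and
  \[ \langle\omega_M,[M]\rangle
     =\pm\langle\omega,[E]\rangle\cdot\langle z,[\Sigma^k]\rangle\neq0.
  \]
  By Corollary~\ref{cor:degree}, $M$ is strongly inflexible.
\end{proof}

The condition on the first Betti number is needed only for~$d=4$. For
even~$d\geq6$, one may instead take~$n=2$ and use an arbitrary oriented
closed connected hyperbolic $3$-manifold as one of the factors.

\section{Exotic finite functorial semi-norms}\label{sec:exotic}

Proposition~\ref{prop:estimate} holds for all spaces~$X$. We can therefore
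define the semi-norm by a supremum over maps, as is done on fundamental
classes for Seifert volume~\cite{brooksgoldman} and for domination
semi-norms~\cite{crowleyloeh}.

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
  Let $M$ and~$\omega_M$ be as in Section~\ref{subsec:examples}. For a
  space~$X$ and $\alpha\in H_d(X)$, set
  \[ |\alpha|:=\sup_{f\in\map(X,M)}\bigl|\langle\omega_M,f_*\alpha\rangle\bigr|.
  \]
  This number is finite by Proposition~\ref{prop:estimate}. As a supremum
  of absolute values of linear functionals, $|\cdot|$ is a semi-norm. For
  $g\colon X\longrightarrow X'$, the supremum defining~$|g_*\alpha|$ runs
  over the maps~$f'\circ g\in\map(X,M)$ with~$f'\in\map(X',M)$, whence
  $|g_*\alpha|\leq|\alpha|$. The identity map of~$M$ shows that
  \[ \bigl|[M]\bigr|\geq\bigl|\langle\omega_M,[M]\rangle\bigr|>0,
     \qquad\text{whereas}\qquad
     \bigl\|[M]\bigr\|_1=0.
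  \]
  So $|\cdot|$ is a finite functorial semi-norm that is not carried by the
  $\ell^1$-semi-norm.
\end{proof}

In degrees $0$ and~$1$, the $\ell^1$-semi-norm carries every finite
functorial semi-norm~\cite[Section~2.1]{loehwitzig}. Our method does not
address the one remaining case of the problem posed in~\cite{fauserloeh}:

\begin{question}
  Is Theorem~\ref{thm:exotic} also true for~$d=2$\;?
\end{question}

\begin{thebibliography}{99}

\bibitem{brooksgoldman}
  R.~Brooks, W.~Goldman. Volumes in Seifert space,
  \emph{Duke Math.~J.}, 51, 529--545, 1984.

\bibitem{bucherfrigerio}
  M.~Bucher, R.~Frigerio. Cup products with volume classes in bounded
  cohomology, arXiv:2611.32555, 2026.

\bibitem{crowleyloeh}
  D.~Crowley, C.~L\"oh. Functorial seminorms on singular homology and
  (in)flexible manifolds, \emph{Algebr. Geom. Topol.}, 15, 1453--1499, 2015.

\bibitem{dlsw}
  P.~Derbez, Y.~Liu, H.~Sun, S.~Wang. Volume of representations and mapping
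  degree, \emph{Adv. Math.}, 351, 570--613, 2019.

\bibitem{dsw}
  P.~Derbez, H.~Sun, S.~Wang. Finiteness of mapping degree sets for
  $3$-manifolds, \emph{Acta Math. Sin. (Engl. Ser.)}, 27, 807--812, 2011.

\bibitem{fauserloeh}
  D.~Fauser, C.~L\"oh. Exotic finite functorial semi-norms on singular
  homology, \emph{Glasg. Math.~J.}, 61, 287--295, 2019.

\bibitem{frigerio}
  R.~Frigerio. \emph{Bounded Cohomology of Discrete Groups}, Mathematical
  Surveys and Monographs, 227, AMS, 2017.

\bibitem{dilatation}
  M.~Gromov. Homotopical effects of dilatation,
  \emph{J.~Differential Geom.}, 13, 303--310, 1978.

\bibitem{vbc}
  M.~Gromov. Volume and bounded cohomology,
  \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 56, 5--99, 1982.

\bibitem{loehwitzig}
  C.~L\"oh, J.~Witzig. Universal finite functorial semi-norms,
  arXiv:2209.12971, 2022.

\bibitem{millson}
  J.J.~Millson. On the first Betti number of a constant negatively curved
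  manifold, \emph{Ann. of Math.~(2)}, 104, 235--247, 1976.

\bibitem{neofytidis}
  C.~Neofytidis. On a problem of Hopf for circle bundles over aspherical
  manifolds with hyperbolic fundamental groups, arXiv:1712.03582, 2017.

\bibitem{nstww}
  C.~Neofytidis, H.~Sun, Y.~Tian, S.~Wang, Z.~Wang. Maps between circle
  bundles: Fiber-preserving, finiteness and realization of mapping degree
  sets, arXiv:2505.16285, 2025.

\bibitem{reznikov}
  A.~Reznikov. Volumes of discrete groups and topological complexity of
  homology spheres, \emph{Math. Ann.}, 306, 547--554, 1996.

\bibitem{thurston}
  W.P.~Thurston. \emph{The Geometry and Topology of Three-Manifolds},
  lecture notes, Princeton, 1978.

\bibitem{whitehead}
  J.H.C.~Whitehead. An expression of Hopf's invariant as an integral,
  \emph{Proc. Nat. Acad. Sci. U.S.A.}, 33, 117--123, 1947.

\bibitem{yano}
  K.~Yano. Gromov invariant and $S^1$-actions,
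  \emph{J.~Fac. Sci. Univ. Tokyo Sect.~IA Math.}, 29, 493--501, 1982.

\end{thebibliography}

\end{document}
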